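\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Nr}{\mathrm{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}
\title[Hecke Algebras of Drinfeld Cusp Forms]{Hecke Algebras of Drinfeld Cusp Forms Modulo a Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the completed Hecke algebra of the Drinfeld cusp forms of
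all weights for $\GL_2(\F_q[t])$ modulo a prime of degree one. For the
prime $t$ it is the completed group algebra of $\F_q[[t]]^\times$, so
each local component is a power series ring in infinitely many explicit
Hecke operators. The same holds for the $t$-adic Hecke algebra. This is
the function field counterpart of a theorem of Nicolas and Serre. We
also show that the order of nilpotence modulo $t$ lies between constant
multiples of the logarithm of the weight and its square, and that the
Hecke algebra modulo any prime has infinite Krull dimension.
\end{abstract}

\maketitle

\section{Introduction}

The congruences modulo a prime $\ell$ among classical modular forms of
level one are governed by the completed algebra of Hecke operators on
the forms of all weights modulo $\ell$. Its local components, first
studied by Jochnowitz \cite{Joc82}, are complete noetherian rings. For
$\ell=2$ the forms make up the polynomial ring $\F_2[\Delta]$, and
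Nicolas and Serre \cite{NS12a,NS12b} proved two theorems. The Hecke
algebra is the power series ring $\F_2[[T_3,T_5]]$, and the order of
nilpotence of $\Delta^N$, for odd $N$, has size $\sqrt N$. For
$\ell\ge5$, Bella\"iche and Khare \cite{BK15} showed that each local
component has dimension at least two, and is a power series ring in two
variables in the unobstructed case.

Modular forms for $\GL_2(\F_q[t])$ and their Hecke operators were
introduced by Goss \cite{Gos80}, and their reductions were studied by
Gekeler \cite{Gek88}. Modulo a prime of degree one they make up the
polynomial ring $\F_q[h]$, where $h$ is the cusp form of least weight.
Joshi and Petrov \cite{JP14} pointed out that such primes play the role
of the prime $2$. Motivated by the work of Nicolas and Serre, they took
up the problem of describing the Hecke algebra in this setting. To our
knowledge, neither the structure nor the Krull dimension of the
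completed algebra has been determined for any prime.

The classical arguments rest on the duality between cusp forms and Hecke
operators given by the first Fourier coefficient, which is not available
for Drinfeld forms. The Galois side is also different. B\"ockle
\cite{Boc02} attached to each cuspidal eigenform a Galois representation
of dimension one, and in characteristic $p$ even a character ramified at
a single place has an infinite-dimensional space of deformations. It is
not clear beforehand how much of this space the modular forms detect.

In this paper we solve the problem for primes of degree one. We show
that the Hecke operator $T_a$ depends continuously on $a$ for the
$t$-adic topology, and that $a\mapsto T_a$ identifies the completed
group algebra of $\F_q[[t]]^\times$ with the Hecke algebra, both modulo
$t$ and $t$-adically (Theorem \ref{main}). Each local component is
therefore a power series ring in the operators $T_{1+\omega t^n}-1$,
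where $n$ is prime to $p$ and $\omega$ runs through a basis of $\F_q$
over $\F_p$. It is also a universal deformation ring. For a prime of
arbitrary degree we prove that the corresponding group algebra is a
quotient of the Hecke algebra (Theorem \ref{quot}). Thus, unlike its
classical counterpart, the Hecke algebra modulo a prime is never
noetherian and always has infinite Krull dimension. Finally, the order
of nilpotence on the span of $h,\dots,h^N$ modulo $t$ lies between
constant multiples of $\log N$ and $(\log N)^2$ (Theorem \ref{nil}). We
do not determine its exact size, nor the full Hecke algebra modulo
primes of higher degree.

The proof has two parts. Following the idea of Serre \cite{Ser96}, we
expand modular forms at the supersingular point, where $T_a$ becomes a
sum over the elements of norm $a$ in a quaternion order. A weighted form
of the Chevalley--Warning argument shows that such a sum depends only on
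the first few coefficients of $a$. This bounds the Hecke algebra from
above. For the lower bound we embed into the cusp forms modulo a prime
an explicit module on which the group algebra acts faithfully. The
embedding is modeled on the Eisenstein measure of Katz \cite{Kat77}, and
uses results of Petrov \cite{Pet13} and of Bosser and Pellarin
\cite{BP08}.

Sections 2 and 3 contain the facts we need about modular forms and Hecke
operators. In Section 4 the Hecke operators are written in terms of
isogenies, and in Section 5 they are expanded at the supersingular
point. The counting argument is given in Section 6 and applied in
Section 7. The embedding is constructed in Section 8, and the Hecke
algebras are determined in Section 9. We close with some examples.

\medskip

\section{Drinfeld Modular Forms}

Let $\F$ be the field with $q$ elements and $p$ its characteristic. Put
$A=\F[t]$ and $K=\F(t)$. Write $A_+$ for the set of monic polynomials
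and $\sgn(a)$ for the leading coefficient of a nonzero $a\in A$. Let $C$
be the completion of an algebraic closure of $K_\infty=\F((1/t))$, and
let $\Omega=C\smallsetminus K_\infty$. For an $\F$-algebra $R$, denote
by $R\{\tau\}$ the twisted polynomial ring with $\tau r=r^q\tau$. We
identify $\sum r_i\tau^i$ with the polynomial $\sum r_iX^{q^i}$.

Let $\rho$ be the Carlitz module, given by $\rho_t=t+\tau$, with period
lattice $\bar\pi A$ and exponential function $e$. The parameter at the
cusp is $u=u(z)=1/e(\bar\pi z)$. For $a\ne0$ we have
\begin{equation}\label{ua}
u(az)=1/\rho_a(1/u)=\sgn(a)^{-1}u^{q^{\deg a}}+\cdots\in A[[u]].
\end{equation}
A \emph{modular form of weight $k$ and type $m\in\mathbb Z/(q-1)$} is a
rigid analytic function $f:\Omega\to C$ which has a power series
expansion in $u$ and satisfies
\[
f(\gamma z)=(\det\gamma)^{-m}j(\gamma,z)^kf(z)\quad\text{for all }
\gamma\in\GL_2(A).
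\]
Here $j(\gamma,z)=cz+d$ if $(c,d)$ is the second row of $\gamma$. Let
$M_k$ be the direct sum, over all types, of the spaces of forms of
weight $k$. The cusp forms $S_k\subset M_k$ are those with no constant
term. We identify a form with its $u$-expansion.

\begin{prop}[\cite{Gek88}]\label{gek}
\begin{itemize}
\item[(a)] $\bigoplus_kM_k$ is the polynomial ring $C[g,h]$, where
$g=1+\cdots$ and $h=-u+\cdots$ lie in $A[[u]]$ and have weights $q-1$
and $q+1$. The form $h$ has no zeros on $\Omega$, and the Drinfeld
module $\phi^z$ with lattice $\Lambda_z=\bar\pi(Az+A)$ is given by
\[
\phi^z_t=t+g(z)\tau-h(z)^{q-1}\tau^2 .
\]
\item[(b)] For each $d\ge1$ there is a form $g_d\in M_{q^d-1}$ which
lies in $1+\wp A[[u]]$ for every prime $\wp$ of degree $d$. One has
$g_1=g$.
\item[(c)] For $n\ge1$ the sum $\bar\pi^{-n}\sum_{b\in A}(z+b)^{-n}$ is
a monic polynomial $G_n\in uK[u]$ of degree $n$, in which all exponents
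are congruent to $n$ modulo $q-1$.
\end{itemize}
\end{prop}

Let $M_k(A)$ be the $A$-span of the monomials $g^ih^j$ of weight $k$,
and $S_k(A)$ the span of those with $j\ge1$. These monomials have the
distinct leading terms $\pm u^j$. Hence a linear combination of them has
an expansion integral at a prime $\wp$ if and only if its coefficients
are integral at $\wp$, and $S_k(A)/\wp$ embeds into $(A/\wp)[[u]]$.

Two further results will be used in Section 8.

\begin{thm}[Petrov \cite{Pet13}]\label{pet}
If $k-2$ is a positive multiple of $q-1$, then
$f_k=\sum_{a\in A_+}a^{k-1}u(az)$ lies in $S_k$.
\end{thm}

The series $E=\sum_{a\in A_+}a\,u(az)$ is not modular, and we give it
weight $2$. The hyperderivatives $D_n$ are defined by
$f(z+\varepsilon)=\sum_{n\ge0}(D_nf)(z)(-\bar\pi\varepsilon)^n$. Thus
$D_{n-1}u=G_n$.

\begin{thm}[Bosser--Pellarin \cite{BP08}]\label{bp}
If $f$ is a modular form of weight $k$, then $D_nf$ is a homogeneous
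polynomial of weight $k+2n$ in $E$, $g$ and $h$.
\end{thm}

\medskip

\section{Hecke Operators}

For a nonzero $a\in A$, the \emph{Hecke operator} $T_a$ acts on $M_k$ by
\begin{equation}\label{Ta}
T_af(z)=a^{k-1}\sum_\gamma j(\gamma,z)^{-k}f(\gamma z),
\end{equation}
where $\gamma$ runs through the matrices over $A$ of determinant $a$,
modulo left multiplication by $\SL_2(A)$. For monic $a$ this is $a^{-1}$
times the operator of \cite{Gek88}. Since $q=0$ in $C$, the usual Hecke
relations reduce to $T_{ab}=T_aT_b$ for all $a$ and $b$
(\cite{Gos80,Gek88}). On $A$-periodic functions define
\[
U_af(z)=a^{-1}\sum_{b\bmod a}f\Bigl(\frac{z+b}{a}\Bigr)
\quad\text{and}\quad V_af(z)=f(az).
\]
For $P$ irreducible and $c\in\F^\times$ we have
\begin{equation}\label{UV}
T_P=U_P+P^{k-1}V_P\quad\text{and}\quad T_c=U_c .
\end{equation}
On forms of type $m$, the operator $T_c$ is the scalar $c^{m-1}$.

To describe the action on expansions, put $X=1/u$. For $f\in uC[[u]]$
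and $\psi\in C[X]$, let $\langle f,\psi\rangle$ be the coefficient of
$u$ in $f\psi$. The following is a restatement of the formula in
\cite[\S7]{Gek88}.

\begin{lem}\label{adj}
We have
\[
\langle U_af,\psi\rangle=\langle f,\psi(\rho_a(X))\rangle
\quad\text{and}\quad
\langle V_af,\psi\rangle=\Bigl\langle f,\;a^{-1}\!\!\sum_{\rho_a(Y)=X}\psi(Y)\Bigr\rangle .
\]
\end{lem}

\begin{proof}
It suffices to treat the powers of $u$. We treat them together by taking
$f=1/(X-s)=\sum_{n\ge0}s^nu^{n+1}$, for which
$\langle f,\psi\rangle=\psi(s)$. The numbers $e(\bar\pi(z+b)/a)$ are the
roots $Y$ of $\rho_a(Y)=X$, and $\rho_a$ has derivative $a$. Hence
\[
U_af=a^{-1}\sum_Y\frac1{Y-s}=\frac1{X-\rho_a(s)},
\]
which gives the first formula. Further, $\langle V_af,\psi\rangle$ is the
sum of the finite residues of $\psi(X)\,dX/(\rho_a(X)-s)$, which gives
the second.
\end{proof}

By Lemma \ref{adj} and (\ref{ua}), the operators $U_a$ and $V_a$ act
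$u$-adically continuously on $A[[u]]$, with $U_a1=0$ if $\deg a>0$. In
particular $T_a$ preserves $M_k(A)$ and $S_k(A)$ for $k\ge1$.

Let $\wp$ be a monic prime. Denote by $\OO_\wp$ and $K_\wp$ the
completions of $A$ and $K$ at $\wp$, and by $\F_\wp$ the residue field.
The operators $T_a$ with $\wp\nmid a$ generate an $\OO_\wp$-algebra of
endomorphisms of $\bigoplus_{k\le N}S_k(A)\otimes\OO_\wp$, and an
$\F_\wp$-algebra of endomorphisms of $\bigoplus_{k\le N}S_k(A)/\wp$.
Their inverse limits over $N$ are the \emph{$\wp$-adic Hecke algebra}
$\TT_\wp$ and the \emph{Hecke algebra modulo $\wp$}, denoted
$\overline\TT_\wp$. Both are profinite rings.

\medskip

\section{Hecke Operators and Isogenies}

Fix $a\in A$ of degree $d\ge0$. Let $R$ be an $A$-algebra which is an
integral domain and in which $a$ is invertible. Given $x\in R$ and
$y\in R^\times$, consider the Drinfeld module
\[
\phi_t=t+x\tau-y^{q-1}\tau^2 ,
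\]
and assume that all roots of $\phi_a$ lie in $R$. They form an
$A$-module $\phi[a]$. Its nonzero elements are units, because their
product is a unit. We say that a submodule $H\subset\phi[a]$ has
\emph{order $a$} if the characteristic polynomial of $t$ on the
$\F$-vector space $H$ generates the ideal $(a)$. For such an $H$ put
\[
\beta^H=X\prod_{0\ne w\in H}(1-X/w)=1+\beta_1\tau+\cdots+\beta_d\tau^d
\]
and
\begin{equation}\label{xH}
x_H=x+(t^q-t)\beta_1,\qquad y_H=\sgn(a)\,y^{q^d}\beta_d^{-q-1}.
\end{equation}
The polynomial $\beta^H\phi_t$ vanishes on $H$, so it is divisible on
the right by $\beta^H$. Comparing the two lowest coefficients and the
highest one, we find
\begin{equation}\label{isog}
\beta^H\phi_t=(t+x_H\tau-y_H^{q-1}\tau^2)\,\beta^H .
\end{equation}

\begin{prop}\label{alg}
Regard $f\in S_k(A)$ and $T_af$ as polynomials in $g$ and $h$. Then
\[
(T_af)(x,y)=a^{-1}\sum_Hf(x_H,y_H),
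\]
where $H$ runs through the submodules of $\phi[a]$ of order $a$.
\end{prop}

\begin{proof}
First let $R=C$ and $(x,y)=(g(z),h(z))$. For a matrix $\gamma$ over $A$
of determinant $a$, put $\lambda=a/j(\gamma,z)$. Then
$\lambda\Lambda_z\subset\Lambda_{\gamma z}$, which gives an isogeny
$\phi^z\to\phi^{\gamma z}$ with constant term $\lambda$. Its kernel
$H\cong\lambda^{-1}\Lambda_{\gamma z}/\Lambda_z$ runs once through the
submodules of order $a$ as $\gamma$ runs through the classes in
(\ref{Ta}). The isogeny equals $\lambda\beta^H$. By (\ref{isog}) we have
$x_H=\lambda^{q-1}g(\gamma z)$, and
\[
\epsilon(\gamma)=h(\gamma z)\,(\lambda\beta_d)^{q+1}\,h(z)^{-q^d}
\]
satisfies $\epsilon(\gamma)^{q-1}=1$. Being analytic on the connected
space $\Omega$, it does not depend on $z$.

We claim that $\epsilon(\gamma)=\sgn(\det\gamma)$. Composing isogenies
shows that $\epsilon$ is multiplicative in $\gamma$, and it is trivial
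on $\SL_2(A)$ since $h$ has weight $q+1$. By the theory of elementary
divisors we may assume
$\gamma=\left(\begin{smallmatrix}a&0\\0&1\end{smallmatrix}\right)$. As
$z$ tends to the cusp, $H$ tends to the set of roots of $\rho_a$, so
$\lambda\beta^H$ tends to $\rho_a$ and $\lambda\beta_d$ tends to
$\sgn(a)$. By (\ref{ua}), $h(az)/h(z)^{q^d}$ tends to $\sgn(a)^{-1}$.
Thus $\epsilon(\gamma)=\sgn(a)^q=\sgn(a)$, as claimed. It follows that
$y_H=\lambda^{q+1}h(\gamma z)$. Hence $f(x_H,y_H)=\lambda^kf(\gamma z)$,
and the asserted formula is (\ref{Ta}).

Next let $R_0=A[1/a][x,y,y^{-1}]$ with $x$ and $y$ indeterminates, and
let $R_1$ be the integral closure of $R_0$ in a splitting field of
$\phi_a$. Formed over $R_1$, the sum $\sum_Hf(x_H,y_H)$ is Galois
invariant, so it lies in $R_0$. Any homomorphism from $R_0$ to an
algebraically closed field extends to $R_1$, and the extension maps
$\phi[a]$ isomorphically onto the $a$-torsion of the specialized module.
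So the sum is compatible with specialization. Since $g$ and $h$ are
algebraically independent, the case already treated proves the formula
over $R_0$, and hence over $R$.
\end{proof}

\medskip

\section{The Supersingular Point}

In Sections 5 to 7 we work at the prime $t$. Every other prime of degree
one is reduced to this one by a translation of the variable. As in
\cite{LM08}, we generate ideals prime to $t$ by polynomials with
constant term $1$. Put
\[
A^1=\{a=1+a_1t+a_2t^2+\cdots\in A\}.
\]

Let $B=\overline\F[[t,x]]$, with maximal ideal $\mm=(t,x)$, and let
$\phi_t=t+x\tau-\tau^2$ over $B$. Its reduction modulo $\mm$ is the
supersingular module $\bar\phi_t=-\tau^2$. The ring $\F_{q^2}\{\tau\}$
commutes with $\bar\phi$, and we embed $A$ in it by $t\mapsto-\tau^2$.
Put
\[
\DD=\{\alpha=1+\alpha_1\tau+\alpha_2\tau^2+\cdots\in\F_{q^2}\{\tau\}\}.
\]
Write $\alpha\in\DD$ as $\alpha'+\alpha''\tau$ with
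$\alpha',\alpha''\in\F_{q^2}[t]$, and let a bar denote conjugation over
$\F$. The reduced norm of $\alpha$ is
$\Nr(\alpha)=\alpha'\overline{\alpha'}+t\,\alpha''\overline{\alpha''}\in A^1$.
Its coefficient of $t^i$ is
\begin{equation}\label{Ni}
\Nr_i(\alpha)=(-1)^i\sum_{j+l=2i}(-1)^j\alpha_j\bar\alpha_l,
\qquad\text{where }\alpha_0=1.
\end{equation}
If $\alpha$ has degree $d$ in $\tau$, then $\Nr(\alpha)$ has degree $d$
and leading coefficient $\alpha_d^{q+1}$.

\begin{lem}\label{bij}
For $a\in A^1$, the map $\alpha\mapsto\ker\alpha$ is a bijection from
the elements of $\DD$ of norm $a$ to the submodules of $\bar\phi[a]$ of
order $a$.
\end{lem}

\begin{proof}
A finite $\F$-subspace $H$ of $\overline\F$ is stable under $\tau^2$
exactly when $\beta^H$ has coefficients in $\F_{q^2}$. So the finite
$A$-submodules of $\overline\F$ correspond to the elements of $\DD$. It
remains to see that $\ker\alpha$ has order $\Nr(\alpha)$. Let $t$ act on
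$\overline\F\{\tau\}$ by right multiplication by $-\tau^2$. This gives a
free $\overline\F[t]$-module with basis $1,\tau$, on which right
multiplication by $\alpha$ has the matrix
$\left(\begin{smallmatrix}\alpha'&\alpha''\\
-t\overline{\alpha''}&\overline{\alpha'}\end{smallmatrix}\right)$.
The determinant is $\Nr(\alpha)$, and evaluation identifies the cokernel
with $\Hom_\F(\ker\alpha,\overline\F)$.
\end{proof}

For $a\in A^1$, Hensel's lemma shows that the roots of $\phi_a$ lie in
$B$ and that reduction gives an isomorphism $\phi[a]\to\bar\phi[a]$. If
$\Nr(\alpha)=a$, let $H\subset\phi[a]$ be the lift of $\ker\alpha$, and
write $\tilde\alpha$, $x_\alpha$, $y_\alpha$ for $\beta^H$, $x_H$,
$y_H$. Then $\tilde\alpha\equiv\alpha\bmod\mm$. Since
$\sgn(a)=\alpha_d^{q+1}$, formula (\ref{xH}) gives
\[
x_\alpha\equiv x\bmod t\quad\text{and}\quad y_\alpha\equiv1\bmod\mm .
\]
Proposition \ref{alg} now reads
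\begin{equation}\label{ss}
a\,(T_af)(x,1)=\sum_{\alpha\in\DD,\ \Nr(\alpha)=a}f(x_\alpha,y_\alpha).
\end{equation}

The next lemma is an explicit form of the continuity of the action on
Lubin--Tate space (cf.\ \cite{Dri74,HG94}).

\begin{lem}\label{cont}
Let $n\ge1$, and suppose that $\alpha,\beta\in\DD$ satisfy
$\alpha_i=\beta_i$ for $i\le2n$. Then $(x_\alpha,y_\alpha)$ and
$(x_\beta,y_\beta)$ are congruent modulo $\mm^n$, and also modulo
$(t,x^{q^n})$.
\end{lem}

\begin{proof}
Put $\Delta_\alpha=-y_\alpha^{q-1}$ and $\Delta_\beta=-y_\beta^{q-1}$.
In the ring of twisted power series over $B$, let
$\delta=\tilde\beta\tilde\alpha^{-1}=1+\delta_1\tau+\cdots$. By
hypothesis $\delta_i\in\mm$ for $1\le i\le2n$. By (\ref{isog}),
\[
\delta\,(t+x_\alpha\tau+\Delta_\alpha\tau^2)
=(t+x_\beta\tau+\Delta_\beta\tau^2)\,\delta .
\]
The coefficients of $\tau$ and $\tau^2$ give
\begin{equation}\label{low}
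x_\beta-x_\alpha=(t^q-t)\delta_1,\qquad
\Delta_\beta-\Delta_\alpha=x_\alpha^q\delta_1-x_\beta\delta_1^q+(t^{q^2}-t)\delta_2 ,
\end{equation}
and for $i\ge1$ the coefficient of $\tau^{i+2}$ gives
\begin{equation}\label{rec}
\bigl(\Delta_\alpha^{q^i}-\Delta_\beta\delta_i^{q^2-1}\bigr)\delta_i
=x_\beta\delta_{i+1}^q-x_\alpha^{q^{i+1}}\delta_{i+1}+(t-t^{q^{i+2}})\delta_{i+2}.
\end{equation}
For $i\le2n$ the factor in parentheses on the left is a unit. Also
$y_\beta-y_\alpha$ is a unit multiple of $\Delta_\beta-\Delta_\alpha$,
because $y_\alpha\equiv y_\beta\equiv1\bmod\mm$.

By (\ref{rec}), $\delta_i\in\mm\delta_{i+1}+\mm\delta_{i+2}$ for
$1\le i\le2n$. Induction on $j$ gives $\delta_i\in\mm^j$ for
$1\le i\le2(n-j+1)$. Hence $\delta_1,\delta_2\in\mm^n$, and the first
congruence follows from (\ref{low}).

Let $v$ be the $x$-adic valuation on $B/t$. By (\ref{rec}),
\[
v(\delta_i)\ge\min\{1+q\,v(\delta_{i+1}),\;q^{i+1}+v(\delta_{i+1})\}
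\quad\text{for }1\le i\le2n .
\]
Starting from $v(\delta_{2n})\ge1$, we get $v(\delta_{2n-j})\ge q^j$ for
$0\le j\le n$. The same inequality gives
$v(\delta_1)\ge\cdots\ge v(\delta_n)\ge q^n$. The second congruence
follows from (\ref{low}) modulo $t$.
\end{proof}

\medskip

\section{Sums over Elements of Given Norm}

Let $\Phi$ be a function from $\DD$ to an $\F$-vector space. For
$a\in A^1$ put
\[
\Phi_*(a)=\sum_{\alpha\in\DD,\ \Nr(\alpha)=a}\Phi(\alpha).
\]
Choose a basis of $\F_{q^2}$ over $\F$, and let $\xi_j,\eta_j\in\F$ be
the coordinates of $\alpha_j$ for $j\ge1$. We give $\xi_j$ and $\eta_j$
the \emph{height} $j/2$, and the coefficient $a_i$ of $a$ the height
$i$. The height of a monomial is the sum of the heights of its factors,
and the height of a polynomial is the largest height of its monomials.
By (\ref{Ni}), $\Nr_i$ is a polynomial in the $\xi_j$ and $\eta_j$ of
height at most $i$.

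\begin{prop}\label{count}
Let $w\ge0$ be an integer. If $\Phi$ is a polynomial of height at most
$w$ in the $\xi_j$ and $\eta_j$, then $\Phi_*$ is a polynomial of height
at most $w$ in the $a_i$. In particular, $\Phi_*(a)$ depends only on $a$
modulo $t^{w+1}$.
\end{prop}

\begin{proof}
Let $d\ge2w$ and $\deg a\le d$. Since the norm preserves degrees,
\[
\Phi_*(a)=\sum_{\xi_1,\eta_1,\dots,\xi_d,\eta_d\in\F}\Phi(\alpha)
\prod_{i=1}^d\bigl(1-(\Nr_i(\alpha)-a_i)^{q-1}\bigr),
\]
where $\alpha_j=0$ for $j>d$. As a polynomial in the $\xi_j$, $\eta_j$
and $a_i$ together, the summand has height at most
\[
w+(q-1)\sum_{i=1}^d i .
\]
Now $\sum_{\xi\in\F}\xi^r=0$ for $0\le r<q-1$. So a monomial contributes
to the sum only if each $\xi_j$ and each $\eta_j$ occurs in it with
exponent at least $q-1$. These variables then account for height at
least
\[
(q-1)\sum_{j=1}^d\Bigl(\frac j2+\frac j2\Bigr)=(q-1)\sum_{j=1}^dj ,
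\]
which leaves at most $w$ for the $a_i$. Thus on polynomials of degree at
most $d$, the function $\Phi_*$ is given by a polynomial $Q_d$ of height
at most $w$.

Such a polynomial involves only $a_1,\dots,a_w$. Since $d$ is arbitrary,
$\Phi_*(a)$ does not change when $a$ is truncated to degree at most $w$.
Therefore $Q_{2w}$ represents $\Phi_*$ on all of $A^1$.
\end{proof}

Any function of $\alpha_1,\dots,\alpha_{2n}$ is a polynomial of degree
at most $q-1$ in each of $\xi_1,\eta_1,\dots,\xi_{2n},\eta_{2n}$. So
Proposition \ref{count} applies to it with $w$ equal to
\[
w_n=(q-1)\,n\,(2n+1).
\]

\medskip

\section{Hecke Operators Modulo $t$}

Put $\OO=\OO_t=\F[[t]]$ and $G=1+t\OO$. Then $\OO^\times=\F^\times\times G$,
and $A^1$ is dense in $G$.

Let $f\in S_k(A)$ and $n>k$. By Lemma \ref{cont}, the class of
$f(x_\alpha,y_\alpha)$ modulo $\mm^n$ is a function of
$\alpha_1,\dots,\alpha_{2n}$. By (\ref{ss}) and Proposition \ref{count},
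the class of $a(T_af)(x,1)$ modulo $\mm^n$ depends only on $a\in A^1$
modulo $t^{w_n+1}$. The substitution $(g,h)\mapsto(x,1)$ sends the
monomials of weight $k$ to distinct powers $x^i$ with $i\le k$. Hence
$T_af$ modulo $t^{n-k}$ depends only on $a$ modulo $t^{w_n+1}$. Since
$a\mapsto T_a$ is multiplicative and $T_1=1$, we obtain

\begin{prop}\label{surj}
For each $k$, the map $a\mapsto T_a$ extends to a continuous action of
$\OO^\times$ on $S_k(A)\otimes\OO$. Consequently $[a]\mapsto T_a$
defines continuous surjective homomorphisms
\[
\OO[[\OO^\times]]\to\TT_t\quad\text{and}\quad
\F[[\OO^\times]]\to\overline\TT_t .
\]
\end{prop}

Here the surjectivity holds because the images are compact and dense.

Modulo $t$ we can be much more precise. Since $g\equiv1\bmod t$, the
reductions of the $S_k(A)$ span $h\F[h]\subset\F[[u]]$. By (\ref{UV}),
the action of $T_a$ on expansions modulo $t$ does not depend on $k$ when
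$a\in A^1$ or $a\in\F^\times$. So the Hecke operators act on $h\F[h]$.
They preserve the span $\bar S(N)$ of $h,\dots,h^N$, because no monomial
of weight $(q+1)j$ involves a power of $h$ higher than $h^j$. The
\emph{order of nilpotence} $\nu(N)$ is the least $\nu$ such that every
product of $\nu$ operators $T_a-1$ with $a\in A^1$ vanishes on
$\bar S(N)$.

\begin{thm}\label{nil}
Let $N\ge2$ and $n=\lceil\log_q3N\rceil$. Then
\begin{itemize}
\item[$(1)$] For $a\in A^1$, the entries of the matrix of $T_a$ on
$\bar S(N)$ are polynomials of height at most $w_n$ in the coefficients
of $a$; and
\item[$(2)$] $\lfloor\log_q(N-1)\rfloor+1\le\nu(N)\le(q-1)n(2n+1)+1$.
\end{itemize}
\end{thm}

\begin{proof}
For $j\le N$, the polynomial $(T_ah^j)(x,1)$ has degree in $x$ less than
$N(q+1)/(q-1)\le q^n$. So its class modulo $(t,x^{q^n})$ determines
$T_ah^j$ modulo $t$. Now (1) follows from (\ref{ss}), Lemma \ref{cont}
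and Proposition \ref{count}.

Fix $b\in A^1$. The $i$-th coefficient of $ab$ is $a_i$ plus a
polynomial in $a_1,\dots,a_{i-1}$ of height less than $i$. Hence
replacing a polynomial $Q(a)$ by $Q(ab)-Q(a)$ lowers its height, and
kills it if it is constant. For $Q(a)=T_af$ this replacement gives
$(T_b-1)T_af$. By (1), we get $\nu(N)\le w_n+1$.

For the lower bound take $P=1+t$, so that $\rho_P(X)\equiv X+X^q\bmod t$.
Let $T^*$ be the transpose of $T_P$ modulo $t$, which acts on $\F[X]$ by
Lemma \ref{adj}. The roots $Y$ of $Y+Y^q=X$ form a coset of a group of
order $q$. So the sum of $Y^{q^i}$ over them is a constant, and the sum
of $1$ over them is zero. Therefore
\[
(T^*-1)X^{q^i}=X^{q^{i+1}}+\text{constant}\quad\text{and}\quad(T^*-1)1=0 .
\]
For $r\ge0$ it follows that
\[
\langle(T_P-1)^rh^{q^r+1},X\rangle
=\langle h^{q^r+1},X^{q^r}+\text{constant}\rangle=\pm1 .
\]
Thus $\nu(N)>r$ whenever $q^r+1\le N$.
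\end{proof}

\medskip

\section{A Family of Cusp Forms Modulo $\wp$}

In this section $\wp$ is a monic prime of arbitrary degree $d$. By Lemma
\ref{adj}, the operators $U_a$ preserve the space of polynomials
$u\F_\wp[u]$ and do not raise degrees. Our aim is to realize this space
inside the cusp forms modulo $\wp$, with $T_a$ acting as $U_a$.

We begin with $\wp$-adic modular forms in the sense of Serre
\cite{Ser73}. Give $\OO_\wp[[u]][1/\wp]$ the supremum norm on
coefficients. Let $\VV_k$ be the closure of the $K_\wp$-span of the
series $F/g_d^i$, where $i\ge0$ and $F\in M_{k+i(q^d-1)}(A)$. Then
$\VV_k\VV_l\subset\VV_{k+l}$. Part (b) of the next lemma is known
(see \cite{Vin14,PZ17} and also \cite{Gos14}). We include a short proof
along Serre's lines.

\begin{lem}\label{padic}
\begin{itemize}
\item[(a)] If $f\in\VV_k$ lies in $u\OO_\wp[[u]]$, then for all large
$i$ it is congruent modulo $\wp$ to an element of $S_{k+i(q^d-1)}(A)$.
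\item[(b)] $E\in\VV_2$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For all large $i$ there is an
$F\in M_{k+i(q^d-1)}(A)\otimes K_\wp$ with $f-F/g_d^i\in\wp\OO_\wp[[u]]$.
Since $g_d\equiv1\bmod\wp$, the expansion of $F$ is integral and
congruent to $f$. So $F$ is an $\OO_\wp$-linear combination of monomials
in $g$ and $h$, and its constant term is divisible by $\wp$.

(b) We first show that $V_\wp$ preserves $\VV_k$ for $k\ge1$. Let
$F\in M_k(A)$. As $r\to\infty$, the series $g_d^{p^r}$ tends to $1$ and
its weight tends to infinity. By (\ref{UV}),
\[
U_\wp F=\lim_{r\to\infty}T_\wp(Fg_d^{p^r})/g_d^{p^r}\in\VV_k .
\]
Hence $V_\wp F=\wp^{1-k}(T_\wp F-U_\wp F)\in\VV_k$. In particular
$V_\wp(g_d)/g_d$ lies in $\VV_0$. It is congruent to $1$ modulo $\wp$,
so it is invertible in $\VV_0$. As $V_\wp$ is a continuous ring
homomorphism, it preserves $\VV_k$.

Next, Theorem \ref{pet} gives
\[
E-\wp V_\wp E=\sum_{a\in A_+,\ \wp\nmid a}a\,u(az)
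=\lim_{r\to\infty}f_{2+p^r(q^d-1)}/g_d^{p^r}\in\VV_2 .
\]
Therefore $E=\sum_{i\ge0}\wp^iV_\wp^i(E-\wp V_\wp E)$ lies in $\VV_2$.
\end{proof}

Fix $N\ge1$ and a class $m$ modulo $q-1$. Let $I$ be the set of $n$ with
$1\le n\le N$ and $n\equiv m\bmod(q-1)$, and let
$L=\bigoplus_{n\in I}\OO_\wp u^n$. By Proposition \ref{gek}(c), the
$G_n$ with $n\in I$ form a basis of $L\otimes K_\wp$, and their
definition shows that
\[
U_aG_n=a^{n-1}G_n .
\]
So $U_a$ preserves $L$, and its determinant on $L$ is $a^s$, where
$s=\sum_{n\in I}(n-1)\le N^2$.

Choose $k>(N+1)^2$ with $k\equiv2m\bmod(q-1)$. For $W\in L\otimes K_\wp$
define
\begin{equation}\label{eis}
\EE(W)=\sum_{a\in A_+}a^{k-1}V_aU_a^{-1}W\in uK_\wp[[u]].
\end{equation}
The sum converges $u$-adically by (\ref{ua}). The operator
$a^{k-1}U_a^{-1}$ is $a^{k-1-s}$ times the adjugate of $U_a$. So it
preserves $L$, and it vanishes modulo $\wp$ if $\wp\mid a$. Thus
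\begin{equation}\label{int}
\EE(L)\subset u\OO_\wp[[u]].
\end{equation}

For $n\in I$, the integer $k-2n$ is a positive multiple of $q-1$. As in
\cite{Pet15}, termwise differentiation gives
\begin{equation}\label{EG}
\EE(G_n)=\sum_{a\in A_+}a^{k-n}V_aG_n=D_{n-1}f_{k-2n+2}.
\end{equation}
By Theorem \ref{bp}, this is a polynomial of weight $k$ in $E$, $g$ and
$h$. Its coefficients can be taken in $K$, since all the expansions
involved lie in $K[[u]]$. By Lemma \ref{padic}(b) and linearity,
\begin{equation}\label{inV}
\EE(L)\subset\VV_k .
\end{equation}

Let the Hecke operators act on power series by (\ref{UV}), with this
$k$. For a monic prime $P$ we have $U_PV_a=V_aU_P$ if $P\nmid a$, and
$U_PV_a=0$ if $P\mid a$. So (\ref{EG}) gives
\[
T_P\EE(G_n)=P^{n-1}\sum_{P\nmid a}a^{k-n}V_aG_n
+P^{n-1}\sum_a(Pa)^{k-n}V_{Pa}G_n=P^{n-1}\EE(G_n).
\]
Also $T_c\EE(G_n)=c^{n-1}\EE(G_n)$ for $c\in\F^\times$. Hence
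\begin{equation}\label{equiv}
T_a\EE(W)=\EE(U_aW)\quad\text{for all }a\ne0\text{ and }W\in L .
\end{equation}

\begin{prop}\label{emb}
For some weight $k'$, reduction of $\EE$ gives an injective map
$L/\wp L\to S_{k'}(A)/\wp$ which carries $U_a$ to $T_a$ for all $a$
prime to $\wp$.
\end{prop}

\begin{proof}
By (\ref{int}), (\ref{inV}) and Lemma \ref{padic}(a), the reduction
takes values in $S_{k'}(A)/\wp$ for some $k'\equiv k\bmod(q^d-1)$. For
$P\ne\wp$, the operators (\ref{UV}) of weights $k$ and $k'$ agree modulo
$\wp$. So the map is equivariant by (\ref{equiv}).

Its kernel is then stable under $U_a$ for $\wp\nmid a$, and hence under
$U_a^{-1}$. Suppose that the kernel is nonzero, and choose in it a
nonzero $W$ of least order in $u$. The terms of (\ref{eis}) with
$\wp\mid a$ vanish modulo $\wp$. For every other $a\ne1$, the order of
$U_a^{-1}W$ is at least that of $W$, and $V_a$ multiplies it by
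$q^{\deg a}>1$. So the image of $W$ has the same leading term as $W$, a
contradiction.
\end{proof}

\medskip

\section{The Hecke Algebras}

We keep an arbitrary monic prime $\wp$ of degree $d$. Write
\[
\rho_a(X)\equiv\sum_{i\ge0}c_i(a)X^{q^i}\bmod\wp,\qquad c_i(a)\in\F_\wp .
\]
Since $\rho_\wp\equiv\tau^d\bmod\wp$, the $c_i$ extend to locally
constant additive functions on $\OO_\wp$. They separate points, because
$c_{dr}(a)\ne0$ when $a$ has valuation $r$. By Lemma \ref{adj}, the
number $\langle U_au^{n+1},X^l\rangle$ is the coefficient of $X^n$ in
$\rho_a(X)^l$. So the action of the $U_a$ on $u\F_\wp[u]$ extends to a
continuous action of $\OO_\wp^\times$.

\begin{lem}\label{faith}
The algebra $\F_\wp[[\OO_\wp^\times]]$ acts faithfully on $u\F_\wp[u]$.
\end{lem}

\begin{proof}
This algebra is the dual of the space of locally constant functions
$\OO_\wp^\times\to\F_\wp$. We must show that the matrix coefficients
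span that space. As the $c_i$ separate points, the monomials
$c_{i_0}\cdots c_{i_{j-1}}$ with $j\ge0$ span it.

Given such a monomial, choose a multiple $M$ of $d$ larger than all the
$i_r$, and put
\[
l=\sum_{r=0}^{j-1}q^{rM}\quad\text{and}\quad n=\sum_{r=0}^{j-1}q^{rM+i_r}.
\]
Modulo $\wp$ we have
\[
\rho_a(X)^l=\prod_{r=0}^{j-1}\Bigl(\sum_{i\ge0}c_i(a)X^{q^{rM+i}}\Bigr).
\]
The sum of the base $q$ digits of $n$ is $j$, and every carry lowers a
digit sum. So the only way to write $n$ as a sum of $j$ powers of $q$
is, up to order, the one displayed. The $r$-th factor supplies only
powers $q^e$ with $e\ge rM$. Working down from $r=j-1$, we see that it
must supply $q^{rM+i_r}$. Hence
$\langle U_au^{n+1},X^l\rangle=c_{i_0}(a)\cdots c_{i_{j-1}}(a)$.
\end{proof}

Let $R_N$ be the $\F_\wp$-algebra generated by the $U_a$ with
$\wp\nmid a$ on the span of $u,\dots,u^N$. Proposition \ref{emb},
applied to each class $m$, gives a continuous surjection
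$\overline\TT_\wp\to R_N$ sending $T_a$ to $U_a$. These maps are
compatible as $N$ grows. By Lemma \ref{faith} and compactness, the
inverse limit of the $R_N$ is $\F_\wp[[\OO_\wp^\times]]$.

The group $1+\wp\OO_\wp$ is a product of countably infinitely many
copies of $\mathbb Z_p$. So $\F_\wp[[\OO_\wp^\times]]$ has a local
quotient which maps onto a power series ring in any finite number of
variables. We have proved

\begin{thm}\label{quot}
For every prime $\wp$, there is a continuous surjective homomorphism
$\overline\TT_\wp\to\F_\wp[[\OO_\wp^\times]]$ sending $T_a$ to $[a]$. In
particular, $\overline\TT_\wp$ has infinite Krull dimension and is not
noetherian.
\end{thm}

For $\wp=t$ this homomorphism is inverse to the one in Proposition
\ref{surj}, which leads to our main result.

\begin{thm}\label{main}
Let $\OO=\F[[t]]$. The map $[a]\mapsto T_a$ defines isomorphisms of
topological algebras
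\[
\F[[\OO^\times]]\cong\overline\TT_t\quad\text{and}\quad
\OO[[\OO^\times]]\cong\TT_t .
\]
\end{thm}

\begin{proof}
By Proposition \ref{surj}, both maps are continuous surjections between
compact Hausdorff rings. The first one, followed by the map of Theorem
\ref{quot}, fixes $[a]$ for a dense set of $a$. So this composite is the
identity, and the first map is injective.

Suppose that a nonzero $\mu\in\OO[[\OO^\times]]$ maps to zero in
$\TT_t$. Since $\TT_t$ has no $t$-torsion, we may divide $\mu$ by a
power of $t$ and assume that it is nonzero modulo $t$. Its reduction
then acts as zero on every $S_k(A)/t$, which contradicts the injectivity
of the first map.
\end{proof}

The characters $c\mapsto c^{m-1}$ of $\F^\times$ decompose both algebras
according to the type $m$. The group $G=1+t\OO$ is the direct product of
the groups $(1+\omega t^n)^{\mathbb Z_p}$, where $n$ runs through the
positive integers prime to $p$ and $\omega$ through a basis of $\F$ over
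$\F_p$. By a power series ring in countably many variables we mean the
inverse limit of the power series rings in finitely many of them.

\begin{cor}\label{vars}
Each of $\overline\TT_t$ and $\TT_t$ has exactly $q-1$ local components,
one for each type. Every component is the power series ring, over $\F$
and $\OO$ respectively, in the variables $T_{1+\omega t^n}-1$ with $n$
and $\omega$ as above.
\end{cor}

\begin{remark}
By class field theory for $K$ (see \cite{Hay74}), $G$ is the Galois
group of the maximal abelian extension of $K$ which is unramified
outside $t$ and totally split at $\infty$. A prime $P\in A^1$
corresponds to its Frobenius element. So each local component of $\TT_t$
is the universal deformation ring of the trivial character with these
local conditions, and $T_P$ is the value of the universal character at
the Frobenius element of $P$.
\end{remark}

\medskip

\section{Examples}

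We first illustrate Proposition \ref{count}, and then make formula
(\ref{ss}) explicit for $q=2$.

\begin{example}\label{ex1}
For $\Phi=1$ the function $\Phi_*$ is constant. So the number of
elements of $\DD$ of norm $a$ is congruent to $1$ modulo $p$. Next,
$\Phi(\alpha)=\alpha_1\bar\alpha_1$ has height $1$, so $\Phi_*$ is an
affine function of $a_1$. It vanishes at $a=1$, and its value at $a=1+t$
is $q+1=1$. Hence
\[
\sum_{\Nr(\alpha)=a}\alpha_1^{q+1}=a_1\quad\text{for all }a\in A^1 .
\]
\end{example}

\begin{example}
Let $q=2$ and $T=T_{1+t}$, and work modulo $t$. The nonzero roots $w$ of
$\phi_{1+t}$ satisfy $w^3+xw+1=0$, and $y_\alpha=w^3$ by (\ref{xH}). So
the three values of $y_\alpha$ are the roots of $y^3+y^2+(1+x^3)y+1$. By
(\ref{ss}) we have $Th=h$, $Th^2=h^2$, $Th^3=h^3+h^2$, and
\[
Th^{j+3}=h\,Th^{j+2}+(h^2+h)\,Th^{j+1}+h^3\,Th^j\quad\text{for }j\ge1 .
\]
This gives the following values.
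\[
\begin{array}{c|ccccccccc}
j&1&2&3&4&5&6&7&8&9\\ \hline
(T-1)h^j&0&0&h^2&0&h^3&h^4&h^6+h^4&0&h^6+h^5
\end{array}
\]
In particular $(T-1)^rh^{2^r+1}=h^2$ for $r=1,2,3$, in agreement with
the proof of Theorem \ref{nil}.
\end{example}

\begin{example}
Let $q=2$ again, and let $a\in A^1$ be arbitrary. The identities
(\ref{low}) and (\ref{rec}), applied to the pair $(1,\alpha)$, give
\[
y_\alpha\equiv1+\alpha_1^2x+\alpha_1x^2+(\alpha_2+\alpha_2^2)x^3\bmod(t,x^4).
\]
The coefficient of $x^3$ in $y_\alpha^3$ is then
$\alpha_1^3+\alpha_2+\alpha_2^2=\Nr_1(\alpha)$. By Lemma \ref{adj},
$T_a$ does not change the coefficient of $u$, so $h$ does not occur in
$T_ah^3$. With Example \ref{ex1} we conclude that
\[
T_ah^3\equiv h^3+a_1h^2\bmod t .
\]
Thus the action on $\bar S(3)$ depends only on $a$ modulo $t^2$.
\end{example}

\end{document}
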